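\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\pslz}{\mathrm{PSL}_2(\mathbb Z)}
\newcommand{\br}[1]{\langle #1\rangle}

\title[All centres and almost all radii]{Hyperbolic lattice point counting\\ at all centres and almost all radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Selberg's error term $O(X^{2/3})$ for the number of points of an orbit $\Gamma w$ in a hyperbolic disc with centre $z$ and radius $\cosh^{-1}(X/2)$ is uniform for $z,w$ in a compact set. The known improvements average over the centres, discard some of them, or fix them in advance. For $\Gamma=\pslz$ we lower the exponent $2/3$ for all pairs $z,w$ simultaneously, for every $X$ outside one set of density zero. For an arbitrary cofinite group and a fixed orbit we obtain $O(X^{3/5+\e})$ at all centres, again for almost all radii. The proof amplifies in both spectral variables. It rests on the fact that two sets of distances between Hecke points cannot be translates of each other.
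\end{abstract}

\maketitle

\section{Introduction}

Write $d$ for the distance and $\mu$ for the area in the hyperbolic plane $\Hy$. For a cofinite group $\Gamma\subset\mathrm{PSL}_2(\R)$ put
\[
N(z,w,X)=\#\{\gamma\in\Gamma:\ 2\cosh d(z,\gamma w)\le X\}.
\]
If $u_j$ are orthonormal eigenfunctions of the Laplacian on $\Gamma\backslash\Hy$, with eigenvalues $s_j(1-s_j)$, then the main term and the error term in this count are
\begin{gather*}
M(z,w,X)=\sqrt\pi\sum_{1/2<s_j\le1}\frac{\Gamma(s_j-1/2)}{\Gamma(s_j+1)}u_j(z)\overline{u_j(w)}X^{s_j},\\
E(z,w,X)=N(z,w,X)-M(z,w,X).
\end{gather*}
Throughout, $\Omega\subset\Hy$ is a fixed compact set. Selberg's theorem \cite[Theorem 12.1]{Iw}, \cite{Go} says that
\begin{equation}\label{selberg}
E^*(X):=\sup_{z,w\in\Omega}|E(z,w,X)|=O(X^{2/3}).
\end{equation}
The expected exponent is $1/2+\e$, see \cite{PhR}, and the main question in the subject is to get below $2/3$.

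Progress has been made by giving up the supremum in \eqref{selberg}. For $\pslz$, Petridis and Risager \cite{PR} reached the exponent $7/12+\e$ for a smooth average of $E(z,z,X)$ over $z$. Bir\'o obtained $5/8+\e$ for this average and any cofinite group \cite{Bi1}, and $9/14+\e$ for the local $L^2$-norm and $\pslz$ \cite{Bi2}; see also \cite{Bi3}. For cocompact $\Gamma$ and fixed $w$, Chatzakos and Dimakis \cite{CD} proved the exponent $1/2+\e$ at almost every $z$, and Voskou \cite{Vo} treated related problems in the same way. Chatzakos, Cherubini, Lester and Risager \cite{CCLR} saved a power of $\log X$ at certain pairs of Heegner points. The earlier result closest to ours is Chamizo's \cite{Ch}: for fixed $z,w$ the exponent $1/2+\e$ holds in mean square over the radius, hence for almost all radii. His exceptional radii depend on $z$ and $w$.

We keep the supremum. We write $|A|$ for the Lebesgue measure of $A\subset\R$.

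\begin{theorem}\label{main}
Let $\Gamma=\pslz$. There is an absolute constant $\delta>0$ such that, for $X\ge2$,
\[
\bigl|\{x\in[X,2X]:\ E^*(x)>X^{2/3-\delta}\}\bigr|=O_\Omega(X^{1-\delta}).
\]
In particular, for all $X$ outside a set of finite logarithmic measure,
\[
N(z,w,X)=3X+O(X^{2/3-\delta})\qquad\text{for all } z,w\in\Omega .
\]
\end{theorem}

Together with \eqref{selberg} this gives
\[
\frac1X\int_X^{2X}\sup_{z,w\in\Omega}|E(z,w,x)|^2\,dx=O_\Omega(X^{4/3-\delta}).
\]
As far as we know, it had not been shown for the modular group that $E^*(X)=o(X^{2/3})$ along even one sequence of radii, when $\Omega$ has interior points.

If the orbit is fixed and only the centre of the disc moves, we need no arithmetic and the exponent is much smaller.

\begin{theorem}\label{onecentre}
Let $\Gamma$ be any cofinite group. Uniformly for $w\in\Omega$, $X\geq2$ and $V>0$,
\[
\Bigl|\Bigl\{x\in[X,2X]:\ \sup_{z\in\Omega}|E(z,w,x)|>V\Bigr\}\Bigr|=O_{\Gamma,\Omega,\e}(X^{4+\e}V^{-5}).
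\]
In particular, given $w$, we have $\sup_{z\in\Omega}|E(z,w,X)|=O(X^{3/5+\e})$ for all $X$ outside a set of finite logarithmic measure.
\end{theorem}

\begin{remark}
We have not been able to remove the exceptional radii. Improving \eqref{selberg} for every $X$ remains open, and we do not lower the exponent $7/12$ of \cite{PR}, which holds for every $X$. Our proof allows $\delta=10^{-16}$, and we have not tried to optimize this.
\end{remark}

\begin{remark}
At the precision $X^{2/3}$ there are about $X^{4/3}$ distinguishable pairs $(z,w)$, but only $X^{1/3}$ distinguishable values of $x\in[X,2X]$. One bad radius for each pair could therefore spoil every radius. This is why mean value theorems with fixed centres do not imply Theorem \ref{main}.
\end{remark}

\begin{remark}
As $N$ increases with $x$, a single value $|E(z,w,x)|>2V$ forces $|E|>V$ on an interval of length $\gg V$. So Theorem \ref{onecentre} contains \eqref{selberg} up to a factor $X^\e$, and a power saving in it for all $V$ would improve \eqref{selberg} for every $X$.
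\end{remark}

\begin{remark}
Here is the idea of the proof. Suppose that many radii $R$ are bad, each with its own pair $(z_R,w_R)$. A duality argument, valid for all groups, shows that the points $z_R$ and $w_R$ are spread out at least as much as the points of a curve. This gives Theorem \ref{onecentre}, and it misses Theorem \ref{main} by an arbitrarily small power. The duality argument loses because it bounds the diagonal of a matrix, indexed by pairs of eigenfunctions, by the whole matrix. We recover part of this loss with an amplifier. We must then show that the distances $d(\xi z,z')$ and $d(\xi'w,w')$, where $\xi,\xi'$ are integer matrices of equal determinant, rarely have a given nonzero difference or sum.

Several ingredients are borrowed. Linearizing the supremum is the Kolmogorov--Seliverstov--Plessner method. The estimate behind Theorem \ref{onecentre} is an automorphic form of the $L^4_tL^\infty_x$ Strichartz inequality for planar waves. Passing to the densest disc resembles Wolff's two-ends reduction \cite{Wo}. The amplified pre-trace formula and counts such as Lemma \ref{returns} come from Iwaniec and Sarnak \cite{IS}, and conjugation by averaging operators is used to bound diagonal matrix elements in \cite{BLL}. Lemma \ref{translates} is an instance of the principle that highly convex functions destroy additive structure, for which see \cite{HRR}. The smoothing in Section \ref{approx} is that of \cite{Ch,PR}.
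\end{remark}

\begin{remark}
In Section \ref{expsums} we state two estimates for spectral exponential sums, and in Section \ref{pretrace} we prepare the kernels used to prove them. Section \ref{approx} derives Theorems \ref{main} and \ref{onecentre} from these estimates. The first estimate is proved in Section \ref{spread}, and the second in Sections \ref{hecke} and \ref{amplify}. Implied constants may depend on $\Gamma$, $\Omega$ and $\e$, and the value of $\e$ may change from line to line.
\end{remark}

\section{Exponential sums over the spectrum}\label{expsums}

We abbreviate the spectral measure of $\Gamma\backslash\Hy$ by
\[
\int F(\phi)\,d\phi=\sum_jF(u_j)+\frac1{4\pi}\sum_{\mathfrak a}\int_\R F\bigl(E_{\mathfrak a}(\cdot,\tfrac12+it)\bigr)\,dt .
\]
The eigenvalue of $\phi$ is $1/4+t_\phi^2$, with $t_\phi\ge0$ or $t_\phi\in i(0,1/2]$, and $t_j=t_{u_j}$. For $\pslz$ we take the $u_j$ to be real Hecke eigenfunctions. By \cite[Proposition 7.2]{Iw}, for $T\ge1$ and $z$ in a compact set,
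\begin{equation}\label{weyl}
\int_{|t_\phi|\le T}|\phi(z)|^2\,d\phi\ll T^2 .
\end{equation}
Given $T\geq1$ and measurable coefficients $|c(\phi)|\le1$, put
\begin{equation}\label{defS}
S_T(z,w,R)=\frac1{T^2}\int_{T\le t_\phi<2T}c(\phi)\,e^{it_\phi R}\,\phi(z)\overline{\phi(w)}\,d\phi .
\end{equation}
The trivial bound, from \eqref{weyl}, is $S_T\ll1$.

By an \emph{$\eta$-family} we mean a measurable set $\cS\subset[0,1]$, together with measurable maps $R\mapsto z_R$ and $R\mapsto w_R$ from $\cS$ to $\Omega$, such that
\[
|S_T(z_R,w_R,R)|>\eta\qquad(R\in\cS).
\]
Since $S_T$ is continuous, a supremum over centres may be taken over a countable set. Hence the set of $R\in[0,1]$ with $\sup_{z,w\in\Omega}|S_T(z,w,R)|>\eta$ carries an $\eta$-family. The same holds if one of the two points is kept fixed, and the corresponding map is then constant.

The following bounds are uniform in the coefficients $c(\phi)$.

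\begin{theorem}\label{frostman}
Let $\Gamma$ be cofinite. For every $\eta$-family and every disc $B\subset\Hy$ of radius $\rho\in[1/T,1]$,
\[
|\{R\in\cS:\ z_R\in B\text{ or }w_R\in B\}|\ll\eta^{-4}T^\e\rho .
\]
\end{theorem}

\begin{theorem}\label{largevalues}
Let $\Gamma=\pslz$ and $\delta_0=10^{-14}$. Every $\eta$-family satisfies
\[
|\cS|\ll\eta^{-3}T^{-\delta_0}.
\]
\end{theorem}

A nonempty family has $\eta\ll1$. So in proving these theorems we may assume that $\eta\le1$ and that $T$ is large.

\section{The pre-trace formula in short windows}\label{pretrace}

Fix an even smooth function $g$, supported in $[-2,2]$ and positive on $(-2,2)$, such that $h(\tau)=\int g(u)e^{i\tau u}du$ is nonnegative on $\R$. A suitable convolution square will do. Fix also a smooth $\omega\ge0$, supported in $[1/4,4]$ and equal to $1$ on $[1/2,3]$. For $T/4\le t\le4T$ and $1/T\le\rho\le1$ let
\[
h_{t,\rho}(\tau)=h(\rho(\tau-t))+h(\rho(\tau+t)).
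\]
This is the Selberg--Harish-Chandra transform of the function of the distance
\begin{equation}\label{kernel}
k_{t,\rho}(d)=-\frac{\sqrt2}{\pi\rho}\int_d^\infty\frac{\partial_u\bigl(g(u/\rho)\cos tu\bigr)}{\sqrt{\cosh u-\cosh d}}\,du ,
\end{equation}
which vanishes for $d\ge2\rho$. We omit $\rho$ from the notation when $\rho=1$. By \cite[Theorems 1.14 and 7.4]{Iw},
\begin{align}
\int_\Hy k_{t,\rho}(d(w,v))\,\phi(v)\,d\mu(v)&=h_{t,\rho}(t_\phi)\phi(w),\label{meanvalue}\\
\int h_t(t_\phi)\,\phi(z)\overline{\phi(z')}\,d\phi&=\sum_{\gamma\in\Gamma}k_t(d(\gamma z,z')).\label{pre}
\end{align}
For real $t_\phi$ we have $h_t(t_\phi)\ge0$. For the finitely many imaginary $t_\phi$ we have $h_t(t_\phi)\ll T^{-100}$. The latter terms are negligible in all that follows, and we add or remove them without comment when we use positivity.

Put $\br{x}=|x|+1/T$, and for $r\in\R$ and $d,d'\ge0$ let
\[
W(r,d,d')=\br{d}^{-1/2}\br{d'}^{-1/2}\sum_{\pm,\pm}\bigl(1+T|r\pm d\pm d'|\bigr)^{-10}.
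\]
Since $\br r\le(\br d+\br{d'})(1+T|r\pm d\pm d'|)$ for all choices of signs,
\begin{equation}\label{Wbound}
W(r,d,d')\ll\br r^{-1/2}\bigl(\br d^{-1/2}+\br{d'}^{-1/2}\bigr).
\end{equation}

\begin{lem}\label{osc}
For $1/T\le\rho\le1$ we have
\begin{align}
\int\omega(t/T)\,k_t(d)\,dt&\ll T^2(1+Td)^{-10},\label{osc1}\\
\int\omega(t/T)\,e^{itr}k_t(d)\,k_{t,\rho}(d')\,dt&\ll\rho^{-1}T^2\,W(r,d,d').\label{osc2}
\end{align}
\end{lem}

\begin{proof}
Both bounds follow by integration by parts in $t$ once we know that
\begin{equation}\label{symbol}
k_{t,\rho}(d)=\rho^{-1}\sum_\pm e^{\pm itd}a_\pm(t,d),\qquad \partial_t^ja_\pm\ll_jT^{1/2-j}\br d^{-1/2}.
\end{equation}
The numerator in \eqref{kernel} is $\sum_\pm e^{\pm itu}b_\pm(t,u)$, where $b_\pm$ vanishes for $u\ge2\rho$ and $\partial_t^j\partial_u^lb_\pm\ll T^{1-j}u^{-l}$.

For $d\ge1/T$ substitute $u=d+s/t$. The square of the denominator becomes $2\sinh(s/2t)\sinh(d+s/2t)$. Thus $a_\pm=\int_0^\infty e^{\pm is}f_\pm(t,s)\,ds$, where $f_\pm$ vanishes for large $s$ and
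\[
\partial_t^j\partial_s^lf_\pm\ll T^{1/2-j}d^{-1/2}s^{-1/2-l}.
\]
We estimate trivially on $s\le1$ and integrate by parts once on $s\geq1$. This gives \eqref{symbol}.

For $d<1/T$ split the integral smoothly into the ranges $u\le4/T$ and $u\ge2/T$. In the first range the $j$th $t$-derivative of the numerator is $O(T^{2-j}u)$, because $g$ is even, and the denominator is $\asymp(u^2-d^2)^{1/2}$. In the second range the substitution $u=s/t$ gives an amplitude, supported in $s\ge1/2$, with derivatives $O(T^{1-j}s^{-1-l})$, and we integrate by parts once. Hence $\partial_t^j(\rho k_{t,\rho})\ll T^{1-j}$, and we may take $a_+=e^{-itd}\rho k_{t,\rho}$ and $a_-=0$.
\end{proof}

\begin{lem}\label{window}
Let $T^{\e-1}\le\rho\le1$. There is a continuous function $G_\rho\asymp1$ on $[0,1]$ such that, for $T\le\tau\le2T$ and $0\le R\le1$,
\[
e^{i\tau R}=\frac1{G_\rho(R)}\int\omega(t/T)\,h_t(\tau)h_{t,\rho}(\tau)\,e^{itR}\,dt+O(T^{-100}).
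\]
\end{lem}

\begin{proof}
As $h$ decays rapidly and $\rho T\ge T^\e$, the integral differs by $O(T^{-100})$ from
\[
\int_\R h(\tau-t)h(\rho(\tau-t))e^{itR}\,dt=e^{i\tau R}\cdot2\pi\int g(R-\rho u)g(u)\,du .
\]
The last integral is bounded, and the range $0\le u\le1/2$ shows that it is $\gg1$.
\end{proof}

\section{Smoothing the counting function}\label{approx}

Let $X$ be large and $X^{-1/2}\le\Delta\le X^{-1/4}$. For $x\in[X,2X]$ write $x=2\cosh Y$ with $Y>0$, and put
\[
Y_0=\log X-1/10,\qquad R_\pm=R_\pm(x)=Y\pm\Delta-Y_0 .
\]
Then $R_\pm\in[0,1]$, and a set of values of $R_\pm$ of measure $\nu$ corresponds to a set of $x$ of measure $O(X\nu)$.

\begin{prop}\label{reduction}
There are sums $S_T$ of the form \eqref{defS}, with coefficients depending only on $T$, $X$ and $\Delta$, such that for $x\in[X,2X]$ and $z,w\in\Omega$
\begin{multline*}
E(z,w,x)\ll X\Delta+X^{1/2}\log X\\
+\sum_{T=2^n\le X}\frac{(XT)^{1/2}}{(1+\Delta T)^{3/2}}\sum_\pm\bigl(|S_T(z,w,R_\pm)|+|S_T(w,z,R_\pm)|\bigr).
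\end{multline*}
\end{prop}

\begin{proof}
Let $H_Y$ be the transform of the characteristic function of $d\le Y$, and let $m_\Delta=H_\Delta/H_\Delta(i/2)$. We use the following standard facts, see \cite[Lemma 2.4]{Ch} and \cite[Section 5]{PR}. For $Y\ge1$ we have $H_Y(t)\ll Ye^{Y/2}$ on the real line, and
\begin{align*}
H_Y(t)&=2\sqrt{2\pi\sinh Y}\,t^{-3/2}\cos(Yt-3\pi/4)+O(t^{-5/2}e^{Y/2})&&(t\ge1),\\
H_Y(t_j)&=\sqrt\pi\,\frac{\Gamma(s_j-1/2)}{\Gamma(s_j+1)}e^{s_jY}+O(e^{Y/2})&&(\tfrac12<s_j\le1).
\end{align*}
Moreover $m_\Delta(t)\ll(1+\Delta t)^{-3/2}$ for $t\ge0$, and $m_\Delta(t_j)=1+O(\Delta)$ for $1/2<s_j\le1$.

Convolve the characteristic function of $d\le Y\pm\Delta$ with the normalized characteristic function of $d\le\Delta$. By the triangle inequality the result is a majorant, respectively a minorant, of the characteristic function of $d\le Y$. By the pre-trace formula, $N(z,w,x)$ therefore lies between the two quantities
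\[
\int H_{Y\pm\Delta}(t_\phi)\,m_\Delta(t_\phi)\,\phi(z)\overline{\phi(w)}\,d\phi .
\]
The range $|t_\phi|<1$ contributes $M(z,w,x)+O(X\Delta+X^{1/2}\log X)$. By \eqref{weyl}, the term $O(t^{-5/2}e^{Y/2})$ and the range $t_\phi>X$ contribute $O(X^{1/2})$. In what remains we write the cosine as a sum of two exponentials and split dyadically. This gives the sums $S_T(z,w,R_\pm)$ and $\overline{S_T(w,z,R_\pm)}$, where $c(\phi)$ is a constant multiple of $(T/t_\phi)^{3/2}(1+\Delta T)^{3/2}m_\Delta(t_\phi)e^{it_\phi Y_0}$.
\end{proof}

The suprema of $E$ and of $-E$ over any set of centres in $\Omega$ become monotone in $x$ after adding a linear function. So the sets in our two main theorems are measurable.

\begin{proof}[Proof of Theorem \ref{onecentre}]
The claim is trivial for $V<X^{3/5}$ and follows from \eqref{selberg} for $V>X^{3/4}$. In the remaining range take
\[
\Delta=\frac V{X\log X},\qquad\eta_T=\frac{V(1+\Delta T)^{3/2}}{(XT)^{1/2}\log^2X}.
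\]
If $|E(z,w,x)|>V$, then by Proposition \ref{reduction} one of $|S_T(z,w,R_\pm)|$, $|S_T(w,z,R_\pm)|$ exceeds $\eta_T$ for some $T$. Apply Theorem \ref{frostman} to the disc of radius $1/T$ about $w$. For given $T$, the values of $R_\pm$ for which this happens with some $z\in\Omega$ have measure
\[
\ll\eta_T^{-4}T^{\e-1}\ll X^{2+\e}V^{-4}\,T(1+\Delta T)^{-6}\ll X^{3+\e}V^{-5}.
\]
Now sum over $T$ and multiply by $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta_1=\delta_0/32$, $\Delta=X^{-1/3-\delta_1}$ and $\eta=X^{-2\delta_1}$. By the trivial bound, the terms with $T\le X^{1/4}$ in Proposition \ref{reduction} contribute $O(X^{5/8})$. By Theorem \ref{largevalues}, outside a set of $x$ of measure
\[
\ll X\eta^{-3}X^{-\delta_0/4}=X^{1-2\delta_1}
\]
we have $|S_T(z,w,R_\pm)|\le\eta$ for all the other $T$ and all $z,w\in\Omega$. For such $x$,
\[
E^*(x)\ll X\Delta+X^{5/8}+\eta X^{1/2}\Delta^{-1/2}\ll X^{2/3-\delta_1}.
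\]
We take $\delta=\delta_1/2$. Finally $M(z,w,X)=3X$, since $0$ is the only eigenvalue of $\pslz$ below $1/4$.
\end{proof}

\section{Non-concentration of the centres}\label{spread}

We prove Theorem \ref{frostman}. We may assume that $\eta\ge1/T$, since otherwise there is nothing to prove. In this section $\e$ is fixed. Let $\Theta\le T$ be the least number such that, for every disc $B$ of radius $\rho\in[T^{\e-1},1]$, both sets
\[
\{R\in\cS:z_R\in B\},\qquad\{R\in\cS:w_R\in B\}
\]
have measure at most $\Theta\rho$. Smaller discs can be enlarged, so it suffices to show that $\Theta\ll\eta^{-4}T^{2\e}$. We have $|\cS|\ll\Theta$, and a dyadic decomposition gives, for every $v\in\Hy$,
\begin{equation}\label{energy}
\int_\cS\bigl(\br{d(v,z_R)}^{-1}+\br{d(v,w_R)}^{-1}\bigr)\,dR\ll\Theta T^\e .
\end{equation}

Let $B$ be such a disc, and suppose that $\cS_B=\{R\in\cS:w_R\in B\}$ has positive measure. Let $B'$ be the concentric disc of radius $3\rho$. Choose $\theta(R)$ of modulus one with $\theta(R)S_T(z_R,w_R,R)>\eta$. Put $b=\theta/G_\rho$ and
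\[
\Psi(t,\phi,v)=\int_{\cS_B}b(R)\,e^{itR}\,\phi(z_R)\,k_{t,\rho}(d(w_R,v))\,dR .
\]
Integrate the inequality $\theta S_T>\eta$ over $\cS_B$, insert Lemma \ref{window}, and apply \eqref{meanvalue} to $h_{t,\rho}(t_\phi)\overline{\phi(w_R)}$. We get
\[
\eta T^2|\cS_B|\ll\int\omega(t/T)\int_{T\le t_\phi<2T}h_t(t_\phi)\int_{B'}|\phi(v)\Psi(t,\phi,v)|\,d\mu(v)\,d\phi\,dt .
\]
By \eqref{weyl}, the same triple integral with $|\phi(v)|^2$ in place of $|\phi\Psi|$ is $O(\rho^2T^2)$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{afterCS}
\eta^2T^2|\cS_B|^2\ll\rho^2\int\omega(t/T)\int_{t_\phi\in\R} h_t(t_\phi)\int_\Hy|\Psi(t,\phi,v)|^2\,d\mu(v)\,d\phi\,dt .
\end{equation}

When we expand the square, the integral over $v$ produces the point-pair invariant with transform $h_{t,\rho}^2$. With $C=2\max_\R h$, the function $Ch_{t,\rho}-h_{t,\rho}^2$ is nonnegative on $\R$. By the spherical inversion formula, its point-pair invariant is a positive definite kernel on $\Hy$. Therefore, with $r=R-R'$,
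\[
\int_\Hy|\Psi|^2d\mu\le C\iint_{\cS_B^2}b(R)\overline{b(R')}\,e^{itr}\phi(z_R)\overline{\phi(z_{R'})}\,k_{t,\rho}(d(w_R,w_{R'}))\,dR\,dR'.
\]
Insert this in \eqref{afterCS}, and use \eqref{pre} and then \eqref{osc2}. The result is
\[
\eta^2|\cS_B|^2\ll\rho\sum_\gamma\iint_{\cS_B^2}W\bigl(r,d(\gamma z_R,z_{R'}),d(w_R,w_{R'})\bigr)\,dR\,dR',
\]
where $\gamma$ runs over the $O(1)$ elements of $\Gamma$ with $d(\gamma\Omega,\Omega)\le2$. For any $R\in[0,1]$ and $v,v'\in\Hy$, it follows from \eqref{Wbound}, Cauchy--Schwarz and \eqref{energy} that
\begin{equation}\label{Wint}
\int_\cS W\bigl(R-R',d(v,z_{R'}),d(v',w_{R'})\bigr)\,dR'\ll(\log T)^{1/2}(\Theta T^\e)^{1/2}.
\end{equation}
Hence $|\cS_B|\ll\eta^{-2}\Theta^{1/2}T^\e\rho$.

The same argument with $z$ and $w$ exchanged bounds the measure of $\{R\in\cS:z_R\in B\}$. Taking the supremum over $B$, we find $\Theta\ll\eta^{-2}\Theta^{1/2}T^\e$. Thus $\Theta\ll\eta^{-4}T^{2\e}$, and Theorem \ref{frostman} is proved.\qed

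\section{Distances between Hecke points}\label{hecke}

In this section the points $z,z',w,w',v,p_i$ lie in a fixed compact subset of $\Hy$, and all bounds are uniform in them.

Choose $\sigma_z,\sigma_{z'}\in\mathrm{SL}_2(\R)$ mapping $i$ to $z$ and $z'$. For a real $2\times2$ matrix $\xi$ write $\sigma_{z'}^{-1}\xi\sigma_z=(a_{ij})$ and
\[
\alpha(\xi)=\frac{a_{11}+a_{22}+i(a_{12}-a_{21})}2,\qquad\beta(\xi)=\frac{a_{11}-a_{22}+i(a_{12}+a_{21})}2 .
\]
The real linear map $\xi\mapsto(\alpha,\beta)\in\C^2$ and its inverse have bounded norms. We have $\det\xi=|\alpha|^2-|\beta|^2$. If $\det\xi=m>0$ and $d=d(\xi z,z')$, then
\begin{equation}\label{coords}
|\alpha|=\sqrt m\cosh(d/2),\qquad|\beta|=\sqrt m\sinh(d/2).
\end{equation}
For a large parameter $L$, let $\mathcal M$ be the set of integer matrices $\xi$ with $L^2\le\det\xi\le4L^2$.

\begin{lem}\label{returns}
\textup{(a)} For $1/L\le\rho\ll1$ there are $O(L^4\rho^2)$ matrices $\xi\in\mathcal M$ with $d(\xi z,z')\le\rho$.

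\textup{(b)} There is a constant $c_0>0$ such that, for every $m\ge1$, only $O(m^\e)$ integer matrices of determinant $m$ satisfy $d(\xi z,z')\le c_0m^{-3/2}$.
\end{lem}

\begin{proof}
In (a) we count uniformly separated points with $\alpha\ll L$ and $\beta\ll L\rho$, and a volume comparison gives the claim.

In (b) we have $\alpha\ll\sqrt m$ and $\beta\ll c_0/m$. The exterior product of three of our matrices is integral and of size $O(c_0)$, so it vanishes if $c_0$ is small. Thus the matrices span a rational space $V$ of dimension at most two. A line contains at most two of them, so we may assume that $\xi_1,\xi_2$ are independent. Then $\|\xi_1\wedge\xi_2\|\ge1$, while the terms of $\xi_1\wedge\xi_2$ involving $\beta$ are $O(c_0)$. Hence the parallelogram spanned by $\alpha(\xi_1)$ and $\alpha(\xi_2)$ has area $\gg1$. For $\xi=a_1\xi_1+a_2\xi_2$ it follows that $a_i\ll\sqrt m\,|\alpha(\xi)|$, and so $\beta(\xi)\ll c_0|\alpha(\xi)|$. The determinant is therefore positive definite on $V$.

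The plane $V\xi_1^{-1}$ contains the identity, so by the Cayley--Hamilton theorem it is an algebra. Its norm form is definite, so it is an imaginary quadratic field. The matrices $m\xi\xi_1^{-1}$ are integers of norm $m^2$ in this field, and there are at most $6\tau(m^2)$ of those, where $\tau$ is the divisor function.
\end{proof}

\begin{lem}\label{three}
Let $p_1,p_2,p_3$ have mutual distances at least $\sigma$, where $0<\sigma\le1$. The points $v$ for which the three distances $d(v,p_i)$ differ by at most $\nu$ lie in a disc of radius $O(\nu\sigma^{-3})$.
\end{lem}

\begin{proof}
We use the hyperboloid model in $\R^3$, where $\cosh d(p,p')=[p,p']$ for a bilinear form of signature $(1,2)$. Put $e=p_2-p_1$ and $e'=p_3-p_1$, labelled so that $|e'|\le|e|$ in the Euclidean norm. Write $e'=\lambda e+n$ with $n$ orthogonal to $e$ in the Euclidean sense. We have
\[
[p_1+\lambda e,p_1+\lambda e]=1-\lambda(1-\lambda)[e,e],\qquad-[e,e]=2\cosh d(p_1,p_2)-2\asymp|e|^2 .
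\]
As $[p_3,p_3]=1$, this gives $|\lambda e|\,|(1-\lambda)e|\ll|n|$. Also $|\lambda e|\ge|p_3-p_1|-|n|$ and $|(1-\lambda)e|\ge|p_3-p_2|-|n|$. Hence $|n|\gg\sigma^2$, and $|e\wedge e'|\gg\sigma^3$.

The points in question satisfy $[v,e]\ll\nu$ and $[v,e']\ll\nu$. They therefore lie within $O(\nu\sigma^{-3})$ of a fixed line through the origin. For any two of them, $d(v,v')\ll|v\wedge v'|\ll\nu\sigma^{-3}$.
\end{proof}

The next lemma is the source of the power saving. The trivial bound in it is $L^4$, and this is attained if $r=0$ and $(w,w')=(z,z')$.

\begin{lem}\label{translates}
Let $\kappa=10^{-10}$ and $1/L\le|r|\le1$. There are $O(L^{4-\kappa})$ matrices $\xi\in\mathcal M$ with the following property: for some $\xi'\in\mathcal M$ of the same determinant, the distances $d=d(\xi z,z')$ and $d'=d(\xi'w,w')$ are at most $2$ and
\[
\min_{\pm,\pm}|r\pm d\pm d'|\le L^{-500}.
\]
\end{lem}

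\begin{proof}
The condition gives $\cosh d'=\cosh(d\pm r)+O(L^{-500})$. Since we may replace $r$ by $-r$, it suffices to count the $\xi$ for which this holds with the plus sign. Call them \emph{matched}. Put
\[
Q(\xi)=|\alpha|^2+|\beta|^2,\qquad G(\xi)=2|\alpha\beta| .
\]
By \eqref{coords} we have $Q=m\cosh d$ and $G=m\sinh d$, where $m=\det\xi$. In the same way $m\cosh d'$ is a quadratic form in the four entries of $\xi'$, which are $O(L)$. Let $\mathbf y\in\R^{10}$ be the vector of coefficients of this form. It depends only on $w$ and $w'$. Every matched $\xi$ satisfies
\begin{equation}\label{gap}
Q(\xi)\cosh r+G(\xi)\sinh r=\mathbf y\cdot\mathbf n+O(L^{-498})
\end{equation}
for some $\mathbf n\in\Z^{10}$ with $\mathbf n\ll L^2$. We will use divided differences of $G$ to produce eleven numbers of very different sizes, which ten generators cannot account for.

\emph{Step 1: derivatives of $G$.} Let $U=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. As $\det U=0$, we have $|\alpha(U)|=|\beta(U)|\asymp1$. Use the coordinates
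\[
\zeta=(\zeta_1,\zeta_2)=\bigl(\alpha(\xi)/\alpha(U),\ \beta(\xi)/\beta(U)\bigr).
\]
Then $G=2|\alpha(U)|^2|\zeta_1\zeta_2|$, and adding $sU$ to $\xi$ adds $(s,s)$ to $\zeta$. Let $\partial$ denote differentiation in this direction. By induction,
\[
\partial^j|\zeta_1\zeta_2|=F_j(\zeta)\,|\zeta_1\zeta_2|^{1-2j},
\]
where $F_j$ is a homogeneous real polynomial of degree $3j$ on $\R^4$, independent of all our parameters. It is nonzero because $|s+i||s+2i|$ is not a polynomial in $s$. Put
\[
\mathcal J=\{40,80,\dots,440\},\qquad F=|\zeta_1\zeta_2|^2\prod_{j\in\mathcal J}F_j,\qquad H=L^{1/200000}.
\]
The degree of $F$ is $7924$. All matrices under consideration have $\zeta\ll L$. Call $\xi$ \emph{regular} if $|F(\zeta/L)|\ge1/H$.

On the unit ball about a point that is not regular we have $F(\zeta/L)\ll1/H$. After a fixed linear change of variables, $F$ is a multiple of a monic polynomial of degree $7924$ in one of them. So the relevant part of this sublevel set has volume $O(L^4H^{-1/7924})$. Hence only $O(L^{4-\kappa})$ of our matrices fail to be regular.

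If $\xi$ is regular and $0\le s\le H$, then every factor of $F$ has absolute value $\gg1/H$ at the point $(\zeta+(s,s))/L$. By homogeneity,
\begin{equation}\label{derivs}
L^{2-j}H^{-1}\ll|\partial^jG(\xi+sU)|\ll L^{2-j}H^{j}\qquad(j\in\mathcal J).
\end{equation}

\emph{Step 2: divided differences.} Suppose that $\xi$ is regular and that $\xi+s_iU$ is matched for $441$ integers $0\le s_0<\dots<s_{440}\le H$. For $j\in\mathcal J$ put $V_j=\prod_{0\le a<b\le j}(s_b-s_a)$ and
\[
D_j=\sum_{i=0}^jc_{ij}\,G(\xi+s_iU),\qquad c_{ij}=V_j\prod_{\substack{0\le l\le j\\ l\ne i}}(s_i-s_l)^{-1}.
\]
The $c_{ij}$ are integers with $|c_{ij}|\le V_j$, and $V_jH^j\le L$. By the mean value theorem for divided differences, $D_j=V_j\,\partial^jG(\xi+sU)/j!$ for some $s\in[0,H]$. So \eqref{derivs} gives
\begin{equation}\label{sizes}
L^{1-j}\ll|D_j|\ll L^{3-j}.
\end{equation}
The same linear combination annihilates the quadratic polynomial $Q(\xi+sU)$. Therefore \eqref{gap} yields
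\[
D_j\sinh r=\mathbf y\cdot\mathbf n_j+O(L^{-497}),\qquad\mathbf n_j\in\Z^{10},\quad\mathbf n_j\ll L^3 .
\]
The eleven vectors $\mathbf n_j$ are dependent. By Cramer's rule $\sum_je_j\mathbf n_j=0$ with integers $e_j\ll L^{30}$, not all zero. As $|r|\ge1/L$, we obtain
\[
\sum_{j\in\mathcal J}e_jD_j\ll L^{-466}.
\]
Now let $j$ be the least index with $e_j\ne0$. By \eqref{sizes} its term has absolute value $\gg L^{1-j}$, and all later terms are $O(L^{-7-j})$. So the sum has absolute value $\gg L^{-439}$. For large $L$ this is a contradiction.

It follows that a segment $\{\xi+sU:0\le s\le H\}$ contains at most $440$ regular matched matrices. The integer matrices of size $O(L)$ are covered by $O(L^4/H)$ such segments, and the lemma follows.
\end{proof}

\section{Upper bounds by amplification}\label{amplify}

We prove Theorem \ref{largevalues}. Let $\Gamma=\pslz$ and
\[
L=T^{1/1000}.
\]
We may assume that $T^{-1/5}\le\eta\le1$. By \cite{Yo} we have $E_\infty(z,1/2+it)\ll|t|^{3/8+\e}$ for $z\in\Omega$ and $|t|\geq1$. So the Eisenstein series contribute $O(T^{-1/4+\e})$ to $S_T$. After halving $\eta$ we may therefore assume that $c(\phi)$ is supported on cusp forms. By Section \ref{spread}, the bounds \eqref{energy} and \eqref{Wint} hold with $\eta^{-4}$ in place of $\Theta$.

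The Hecke eigenvalues $\lambda_\phi(m)$ are real and satisfy the Hecke relations. For $\phi$ not constant and $p$ prime, $|\lambda_\phi(p)|\le2p^{7/64}$ by \cite{KS}. Applying the $m$th Hecke operator to \eqref{pre} gives
\begin{equation}\label{heckepre}
\int h_t(t_\phi)\lambda_\phi(m)\,\phi(z)\overline{\phi(z')}\,d\phi=\frac1{2\sqrt m}\sum_{\det\xi=m}k_t(d(\xi z,z')),
\end{equation}
where $\xi$ runs over integer matrices. From now on $p$ and $q$ run over the primes in $[L,2L]$, and $P\asymp L/\log L$ is their number. Put
\[
A(\phi,\psi)=\sum_p\lambda_\phi(p)\lambda_\psi(p),\qquad B(\phi)=\sum_p\lambda_\phi(p^2).
\]
Since $\lambda_\phi(p)^2=\lambda_\phi(p^2)+1$, we have
\begin{equation}\label{identity}
P=A(\phi,\phi)-B(\phi).
\end{equation}

\begin{lem}\label{Blemma}
For $z\in\Omega$ we have $\sum_{T\le t_j<2T}B(u_j)^2u_j(z)^2\ll T^{2+\e}L$.
\end{lem}

\begin{proof}
By positivity the sum is
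\[
\ll1+\int\omega(t/T)\int h_t(t_\phi)B(\phi)^2|\phi(z)|^2\,d\phi\,dt .
\]
The Hecke relations give
\[
B(\phi)^2=\sum_{p\ne q}\lambda_\phi(p^2q^2)+\sum_p\bigl(\lambda_\phi(p^4)+\lambda_\phi(p^2)+1\bigr).
\]
To each term $\lambda_\phi(m)$ we apply \eqref{heckepre} and \eqref{osc1}. The matrices with $d(\xi z,z)>T^{-1/2}$ contribute $O(1)$, and by Lemma \ref{returns}(b) there are $O(T^\e)$ others. So this term contributes $O(m^{-1/2}T^{2+\e})$, and the lemma follows by summation.
\end{proof}

\begin{lem}\label{incidence}
For every $R\in\cS$,
\[
\int_\cS\sum_{\xi,\xi'}W(r,d,d')\,dR'\ll\eta^{-4}T^\e L^{4-\kappa/2}.
\]
Here $r=R-R'$, $d=d(\xi z_R,z_{R'})$, $d'=d(\xi'w_R,w_{R'})$, and the sum is over $\xi,\xi'\in\mathcal M$ with $\det\xi=\det\xi'$ and $d,d'\le2$.
\end{lem}

\begin{proof}
As $R$ is fixed, $\xi$ and $\xi'$ lie in sets $\mathcal X$ and $\mathcal X'$ of $O(L^4)$ matrices that do not depend on $R'$. These are the matrices in $\mathcal M$ that move $z_R$, respectively $w_R$, to within distance $2$ of $\Omega$. For given $R'$, say that $\xi$ and $\xi'$ are \emph{partners} if they occur together in the sum and
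\[
\min_{\pm,\pm}|r\pm d\pm d'|\le T^{-1/2}=L^{-500}.
\]
All other pairs have $W\ll T^{-4}$ and contribute $O(1)$.

\emph{Step 1: few partners.} Let $\sigma=L^{-4}$. Call $R'$ \emph{singular} if there are three points of $\mathcal Xz_R$, at mutual distances at least $\sigma$, whose distances from $z_{R'}$ differ by at most $2T^{-1/2}$, or if the same holds for $\mathcal X'w_R$ and $w_{R'}$. There are $O(L^{12})$ triples of points. By Lemma \ref{three} and Theorem \ref{frostman}, the singular $R'$ have measure $O(\eta^{-4}L^{24}T^{\e-1/2})$.

If $\max(d,d')>\sigma$, then $W\ll L^2(\br d^{-1/2}+\br{d'}^{-1/2})$. By Cauchy--Schwarz and \eqref{energy}, the terms with $R'$ singular and $\max(d,d')>\sigma$ therefore contribute
\[
\ll L^8\cdot L^2\cdot\eta^{-4}L^{12}T^{\e-1/4}\ll\eta^{-4}.
\]
We discard these terms.

Among the remaining terms, every $\xi$ has $O(T^\e)$ partners. For singular $R'$ this follows from $d'\le\sigma$ and Lemma \ref{returns}(b). Suppose that $R'$ is not singular. The distance $d'$ is within $T^{-1/2}$ of $|d+r|$ or of $|d-r|$. In each of these two cases no three of the points $\xi'w_R$ are $\sigma$-separated, so they lie in two discs of radius $\sigma$. As $\det\xi'=\det\xi$, Lemma \ref{returns}(b) applies again. By symmetry, every $\xi'$ has $O(T^\e)$ partners.

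\emph{Step 2: few matrices have a partner.} By Step 1, \eqref{Wbound} and symmetry, it remains to bound
\[
\int_\cS\br r^{-1/2}\sum_{\xi\text{ has a partner}}\br d^{-1/2}\,dR'.
\]
The terms with $|r|<1/L$ and $d>L^{-1/2}$ contribute $O(L^4L^{1/4}L^{-1/2})$, which is acceptable. For each $R'$, the number of other terms is $O(L^{4-\kappa})$. This is Lemma \ref{translates} if $|r|\ge1/L$, and it follows from Lemma \ref{returns}(a) with $\rho=L^{-1/2}$ if $|r|<1/L$. By Cauchy--Schwarz and \eqref{energy}, these terms contribute
\[
\ll\Bigl(L^{4-\kappa}\int_0^1\frac{dR'}{\br r}\Bigr)^{1/2}\Bigl(\sum_{\xi\in\mathcal X}\int_\cS\frac{dR'}{\br{d(\xi z_R,z_{R'})}}\Bigr)^{1/2}\ll\eta^{-2}T^\e L^{4-\kappa/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{largevalues}]
Choose $\theta(R)$ of modulus one with $\theta(R)S_T(z_R,w_R,R)>\eta$, and put
\[
\Phi(t,\phi,\psi)=\int_\cS\frac{\theta(R)}{G_1(R)}\,e^{itR}\,\phi(z_R)\overline{\psi(w_R)}\,dR .
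\]
Integrate the inequality $\theta S_T>\eta$ over $\cS$, multiply by $PT^2$, and insert \eqref{identity}. By Lemma \ref{Blemma}, \eqref{weyl} and Cauchy--Schwarz, the terms $B(u_j)$ contribute $O(T^{2+\e}L^{1/2})$. To the terms $A(u_j,u_j)$ we apply Lemma \ref{window} with $\rho=1$. This gives
\begin{multline*}
\eta PT^2|\cS|\ll T^{2+\e}L^{1/2}\\
+\int\omega(t/T)\sum_{T\le t_j<2T}h_t(t_j)^2\,|A(u_j,u_j)\Phi(t,u_j,u_j)|\,dt .
\end{multline*}
There are $O(T^2)$ indices $j$, and $\int h_t(t_j)^2dt\ll1$ for each. We apply Cauchy--Schwarz, and then use positivity to pass from the pairs $(u_j,u_j)$ to all pairs $(\phi,\psi)$. We obtain
\begin{equation}\label{toQ}
\eta PT^2|\cS|\ll T^{2+\e}L^{1/2}+T\,|\mathcal Q|^{1/2},
\end{equation}
where
\[
\mathcal Q=\int\omega(t/T)\iint h_t(t_\phi)h_t(t_\psi)\,A(\phi,\psi)^2\,|\Phi(t,\phi,\psi)|^2\,d\phi\,d\psi\,dt .
\]
We split $\mathcal Q$ according to
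\[
A(\phi,\psi)^2=\sum_p\lambda_\phi(p)^2\lambda_\psi(p)^2+\sum_{p\ne q}\lambda_\phi(pq)\lambda_\psi(pq).
\]

The first sum is $O(L^{3/2})$ unless $\phi$ or $\psi$ is constant, and those terms are negligible. We take this bound outside, expand $|\Phi|^2$, and apply \eqref{pre} in both spectral variables. By \eqref{osc2} and \eqref{Wint}, the contribution to $\mathcal Q$ is $O(\eta^{-2}T^{2+\e}L^{3/2})$.

In the second sum each $m=pq$ lies in $[L^2,4L^2]$ and occurs twice. We expand $|\Phi|^2$ and apply \eqref{heckepre} in both spectral variables. By \eqref{osc2} and Lemma \ref{incidence}, and in the notation of that lemma, the contribution to $\mathcal Q$ is
\[
\ll\frac{T^2}{L^2}\iint_{\cS^2}\sum_{\xi,\xi'}W(r,d,d')\,dR'\,dR\ll\eta^{-4}T^{2+\e}L^{2-\kappa/2}.
\]

So $\mathcal Q\ll\eta^{-4}T^{2+\e}L^{2-\kappa/2}$, and \eqref{toQ} gives
\[
|\cS|\ll\eta^{-3}T^\e L^{-\kappa/4}=\eta^{-3}T^{\e-\kappa/4000}.
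\]
Since $\kappa/4000>\delta_0$, this proves Theorem \ref{largevalues}, and with it Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi1} A. Bir\'o, \emph{Local average of the hyperbolic circle problem for Fuchsian groups}, arXiv:1709.03282.

\bibitem{Bi2} A. Bir\'o, \emph{Local square mean in the hyperbolic circle problem}, arXiv:2403.16113.

\bibitem{Bi3} A. Bir\'o, \emph{Local square mean in the hyperbolic circle problem and sums of Sali\'e sums}, arXiv:2604.11205.

\bibitem{BLL} S. Brooks, E. Le Masson and E. Lindenstrauss, \emph{Quantum ergodicity and averaging operators on the sphere}, Int. Math. Res. Not. (2016), 6034--6064.

\bibitem{Ch} F. Chamizo, \emph{Some applications of large sieve in Riemann surfaces}, Acta Arith. \textbf{77} (1996), 315--337.

\bibitem{CCLR} D. Chatzakos, G. Cherubini, S. Lester and M. S. Risager, \emph{The hyperbolic circle problem over Heegner points}, preprint, 2025.

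\bibitem{CD} D. Chatzakos and P. Dimakis, \emph{Square root cancellation in the hyperbolic lattice counting problem over cocompact groups}, arXiv:2609.33829.

\bibitem{Go} A. Good, \emph{Local analysis of Selberg's trace formula}, Lecture Notes in Math. 1040, Springer, 1983.

\bibitem{HRR} B. Hanson, O. Roche-Newton and M. Rudnev, \emph{Higher convexity and iterated sum sets}, Combinatorica \textbf{42} (2022), 71--85.

\bibitem{Iw} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Grad. Stud. Math. 53, Amer. Math. Soc., 2002.

\bibitem{IS} H. Iwaniec and P. Sarnak, \emph{$L^\infty$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. \textbf{141} (1995), 301--320.

\bibitem{KS} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, Appendix 2 to H. Kim, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem{PR} Y. N. Petridis and M. S. Risager, \emph{Local average in hyperbolic lattice point counting}, with an appendix by N. Laaksonen, arXiv:1408.5743.

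\bibitem{PhR} R. Phillips and Z. Rudnick, \emph{The circle problem in the hyperbolic plane}, J. Funct. Anal. \textbf{121} (1994), 78--116.

\bibitem{Vo} M. Voskou, \emph{Square-root cancellation in three hyperbolic counting problems via maximal estimates}, arXiv:2611.26738.

\bibitem{Wo} T. Wolff, \emph{An improved bound for Kakeya type maximal functions}, Rev. Mat. Iberoamericana \textbf{11} (1995), 651--674.

\bibitem{Yo} M. P. Young, \emph{A note on the sup norm of Eisenstein series}, Q. J. Math. \textbf{69} (2018), 1151--1161.

\end{thebibliography}

\end{document}
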